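\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Ht}{\tilde{\mathrm{H}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\hes}{\mathsf{h}}
\newcommand{\pre}{\mathsf{p}}
\newcommand{\graph}{\mathsf{G}}
\newcommand{\fn}{\mathsf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\syt}{\mathrm{SYT}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}
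\DeclareMathOperator{\im}{im}

\title[Jordan types in ad-nilpotent ideals]{Counting Jordan types in ad-nilpotent ideals,\\ one vector at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak a$ be an ad-nilpotent ideal of the Lie algebra of upper triangular $n\times n$ matrices over $\FF_q$. Bardestani, Mallahi-Karai, Ram and Salmasian gave two formulas for the number of elements of $\mathfrak a$ with a prescribed Jordan type: a Hall scalar product involving a chromatic quasisymmetric function, and a sum over standard tableaux. We give short proofs of both.

For the first, we build flags of invariant subspaces of a shift operator one vector at a time. A single dimension count produces the proper colorings, their ascents, and the Hall--Littlewood functions. For the second, we build the matrix one column at a time, and find that each term of the sum counts the matrices with a given tableau. The proofs use linear algebra and the triangularity and orthogonality that define the Hall--Littlewood functions.
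\end{abstract}

\maketitle

\section{Introduction}

Let $\uu_n(\FF_q)$ be the Lie algebra of strictly upper triangular $n\times n$ matrices over the field with $q$ elements. Kirillov~\cite{Kir} asked how many of these matrices have a given Jordan type. The ``division algorithm'' of~\cite{Bor,Kir} answers this recursively, by following the Jordan type as columns are added. Bardestani, Mallahi-Karai, Ram and Salmasian~\cite{BMRS} solved the same problem for every \emph{ad-nilpotent ideal}, that is, every subspace of $\uu_n(\FF_q)$ stable under brackets with upper triangular matrices. Their main result consists of two explicit formulas. Our purpose is to prove both by direct counting.

The ideals in question are indexed as follows. Write $[n]=\{1,\dots,n\}$.

\begin{definition}[Hessenberg data]
Let $\hes\colon[n]\to[n]$ be a \emph{Hessenberg function}: it is weakly increasing and $\hes(i)\ge i$ for all $i$. Write $i\prec_\hes j$ when $\hes(i)<j$. The ideal $\uu_\hes$ consists of the matrices over $\FF_q$ whose $(i,j)$ entry vanishes unless $i\prec_\hes j$. The graph $\graph(\hes)$ on $[n]$ has an edge $\{i,j\}$ whenever $i<j\le\hes(i)$. For a partition $\mu\vdash n$, we let $\F_{\mu\hes}(q)$ be the number of elements of $\uu_\hes$ of Jordan type $\mu$.
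\end{definition}

We will use $\hes$ through the numbers $\pre(j)=\#\{i:i\prec_\hes j\}$. The function $\pre$ is weakly increasing, $\pre(j)<j$, and $i\prec_\hes j$ exactly when $i\le\pre(j)$. So the neighbors of $j$ smaller than $j$ are the $i$ with $\pre(j)<i<j$. Regarding $\FF_q^j$ as the span of the first $j$ standard basis vectors of $\FF_q^n$, we have
\begin{equation}\label{eq:ideal}
\uu_\hes=\bigl\{X: X\FF_q^j\subseteq\FF_q^{\pre(j)}\text{ for all }j\in[n]\bigr\}.
\end{equation}
If $|\hes|=\sum_i\hes(i)$ and $\graph(\hes)$ has $E_\hes$ edges, then $\dim\uu_\hes=n^2-|\hes|=\binom n2-E_\hes$.

\begin{example}[Nilradicals]
A composition $\Lambda$ of $n$ cuts $[n]$ into consecutive \emph{blocks} of sizes $\Lambda_1,\Lambda_2,\dots$. Let $k_\Lambda(i)$ be the last element of the block containing $i$. For $\hes=k_\Lambda$, the ideal is the nilradical of a standard parabolic subalgebra, and the graph is a disjoint union of complete graphs. In this case we write $\uu_\Lambda$ and $\F_{\mu\Lambda}(q)$.
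\end{example}

\subsection{Main results}
Throughout the paper we put
\[
t=1/q.
\]
We follow~\cite{Mac} for symmetric functions in $\x=(x_1,x_2,\dots)$. The conjugate of $\mu$ is $\mu'$, its length is $\ell(\mu)$, and $\fn(\mu)=\sum_i\binom{\mu_i'}2$. The dominance order, which conjugation reverses, is written $\unlhd$. We set $[m]_q=1+q+\dots+q^{m-1}$, $[m]_q!=[1]_q\cdots[m]_q$ and $[\lambda]_q!=\prod_i[\lambda_i]_q!$. Let $J_\mu$ be the nilpotent Jordan matrix of type $\mu$, so that $\dim\ker J_\mu^r=\mu_1'+\dots+\mu_r'$. Let $\Z_\mu$ be the centralizer of $J_\mu$, or equivalently of $I+J_\mu$, in $\GL_n(\FF_q)$.

The \emph{chromatic quasisymmetric function} of Shareshian and Wachs is
\[
X_{\graph(\hes)}(\x;q)=\sum_\kappa q^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]
Here $\kappa$ runs over the proper colorings of $\graph(\hes)$ by positive integers, and $\asc(\kappa)$ counts the edges $\{i,j\}$ with $i<j$ and $\kappa(i)<\kappa(j)$. This function is symmetric~\cite[Theorem~4.5]{SW}, and we write $c_{\lambda\hes}(q)$ for its coefficients in the elementary basis $e_\lambda$. Counting permutations by inversions shows that
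\begin{equation}\label{eq:cliques}
X_{\graph(k_\Lambda)}(\x;q)=[\lambda]_q!\,e_\lambda,
\end{equation}
as polynomials in $q$, where $\lambda$ is the decreasing rearrangement of $\Lambda$.

Let $\langle\cdot,\cdot\rangle$ be the Hall scalar product, and let $\langle f,g\rangle_t=\langle f,g[\x/(1-t)]\rangle$, where the brackets denote the substitution $p_r\mapsto p_r/(1-t^r)$ of power sums. The \emph{Hall--Littlewood functions} $P_\mu=P_\mu(\x;t)$ are characterized by
\begin{equation}\label{eq:HL}
P_\mu\in m_\mu+\spn\{m_\lambda:\lambda\lhd\mu\},
\qquad
\langle P_\mu,P_\nu\rangle_t=0\quad\text{for }\mu\ne\nu;
\end{equation}
see~\cite[III.2 and III.4]{Mac}. With $b_\mu=\langle P_\mu,P_\mu\rangle_t^{-1}$, the \emph{modified Hall--Littlewood function} is $\Ht_\mu(\x;q)=q^{\fn(\mu)}b_\mu P_\mu[\x/(1-t)]$. Thus, by definition,
\begin{equation}\label{eq:dual}
\bigl\langle\Ht_\mu(\x;q),\,t^{\fn(\nu)}P_\nu\bigr\rangle=\delta_{\mu\nu}.
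\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{BMRS}}]\label{thm:scalar}
For every Hessenberg function $\hes$ on $[n]$ and every $\mu\vdash n$, the count $\F_{\mu\hes}(q)$ is a polynomial in $q$ with integer coefficients, and
\[
\F_{\mu\hes}(q)
=|\uu_\hes|\sum_{\lambda\vdash n}\frac{c_{\lambda\hes}(q)}{[\lambda]_q!}\,\frac{\F_{\mu\lambda}(q)}{|\uu_\lambda|}
=\frac{q^{n^2-|\hes|}(q-1)^n}{|\Z_\mu|}\bigl\langle\Ht_\mu(\x;q),X_{\graph(\hes)}(\x;q)\bigr\rangle .
\]
\end{theorem}

The idea of our proof is to treat all Jordan types together. There is one operator $D$ whose restrictions to invariant subspaces realize every $J_\mu$. We take a weighted count of the flags on which $D$ acts as in~\eqref{eq:ideal}. Building the flag from the bottom gives $X_{\graph(\hes)}$, while choosing its top member first gives the Hall--Littlewood expansion.

For the second formula, let $\syt^\hes_\nu$ be the set of standard Young tableaux of shape $\nu$ whose columns, read downwards, increase for $\prec_\hes$. For such a tableau $T$, let $\gamma(T)$ count the edges $\{i,j\}$ of $\graph(\hes)$ such that $i<j$ and $i$ lies in a higher row than $j$. If $j$ is not in the first row and $i$ is the entry directly above it, let $a_T(j)$ count the entries $i'\prec_\hes j$ to the right of $i$ in its row.

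\begin{theorem}[{\cite[Theorem 1.6]{BMRS}}]\label{thm:tableaux}
For every Hessenberg function $\hes$ on $[n]$ and every $\mu\vdash n$,
\[
\F_{\mu\hes}(q)=\sum_{T\in\syt^\hes_{\mu'}}
q^{\binom n2-\fn(\mu)-\gamma(T)}\,(1-1/q)^{n-\ell(\mu)}
\prod_{j\text{ not in row }1}[a_T(j)+1]_{1/q}.
\]
\end{theorem}

Our proof does not use Theorem~\ref{thm:scalar}. It shows that the term indexed by $T$ counts the $X\in\uu_\hes$ whose leading principal submatrices have the Jordan types recorded by $T$.

\subsection{The special case of nilradicals}
The formula for $\F_{\mu\Lambda}(q)$ in terms of dual Macdonald functions, due to Karp and Thomas~\cite{KT} and reproved in~\cite{BMRS}, is here a consequence of Theorem~\ref{thm:scalar}. Indeed, $|\Z_\mu|=q^{n+2\fn(\mu)}b_\mu$ by~\cite[II~(1.6), III~(2.12)]{Mac}, and $\omega P_\mu[\x/(1-t)]=Q_{\mu'}(\x;t,0)$ by~\cite[VI~(5.1)]{Mac}. Since $\langle f,e_\lambda\rangle$ is the coefficient of $\x^\lambda$ in $\omega f$, Theorem~\ref{thm:scalar} and~\eqref{eq:cliques} give
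\[
\F_{\mu\Lambda}(q)=(q-1)^nq^{\binom n2-\fn(\mu)-\fn(\lambda')-n}\,[\lambda]_q!\;[\x^\lambda]Q_{\mu'}(\x;1/q,0).
\]

\subsection{Relation to earlier work}
In~\cite{BMRS}, Theorem~\ref{thm:scalar} is first proved for nilradicals, by solving a block version of the division algorithm and matching the answer with the monomial coefficients of Macdonald polynomials. The authors then verify the modular law and apply the reduction theorem of Abreu and Nigro~\cite{AN}. They deduce Theorem~\ref{thm:tableaux} from Theorem~\ref{thm:scalar}, a plethystic identity of Carlsson and Mellit~\cite{CM}, and an expansion of unicellular LLT polynomials~\cite{GMRWW,BB} obtained from the algebra $\mathbb A_{q,t}$. An equivalent form of Theorem~\ref{thm:scalar} had been proved by Gagnon~\cite[Theorem~3.1]{Gag} with Hopf algebras of class functions, and Precup and Sommers~\cite{PS} obtained a geometric counterpart with perverse sheaves. See also~\cite[Theorem~5.13]{Ram}. None of these results is used below.

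Several of our ingredients have known sources. The flags of Section~\ref{sec:flags} are the finite field version of a variety that Kato~\cite{Kat} used to realize $X_{\graph(\hes)}$ on the affine Grassmannian; its description by chains of lattices is recalled in~\cite[\S3.2]{Kod}. Kato's argument uses the decomposition theorem and the modular law. He also observes that the variety is built from projective spaces, and that its Euler characteristic counts proper colorings. Our weights are those of the Satake transform, and Proposition~\ref{prop:HL} is a form of Macdonald's formula for that transform~\cite[V.3]{Mac}. We prove it in full; the first step is the classical triangularity argument of~\cite[II.2]{Mac}. The simplification comes from Lemma~\ref{lem:vector}, an elementary count that yields both the chromatic function and Macdonald's formula.

In Section~\ref{sec:columns}, the tableau attached to a triangular matrix goes back to Spaltenstein~\cite{Spa} and Steinberg, and for $\uu_n(\FF_q)$ itself the count is that of~\cite{Bor,Kir,Yip}. What we add is Lemma~\ref{lem:column}, which shows that the tableau determines the number of choices for the next column in any $\uu_\hes$. The extended abstract~\cite{MRS} announces polynomiality for a wider class of posets, one of whose construction rules amounts to adding such a column.

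\section{Colored flags and the proof of Theorem~\ref{thm:scalar}}\label{sec:flags}

In this section we identify symmetric functions of degree $n$ with their restrictions to $x_1,\dots,x_n$. In particular, colorings take values in $[n]$.

\subsection{Adding one vector}
Let $W=\FF_q[z]^n$, and let $D\colon W\to W$ act on each coordinate by $f\mapsto(f-f(0))/z$. For $0\le c\le n$, let $W_c$ consist of the vectors supported on the first $c$ coordinates. Every vector is killed by a power of $D$, and
\begin{equation}\label{eq:onto}
D\text{ maps }W_c\text{ onto }W_c\text{ with a kernel of dimension }c.
\end{equation}

\begin{definition}[Colored flag]
A \emph{module} is a finite-dimensional $D$-stable subspace $V\subseteq W$. Its \emph{type} is the Jordan type of the nilpotent operator $D|_V$. A \emph{flag} is a chain of modules $0=V_0\subset V_1\subset\dots\subset V_j$ with $\dim V_i=i$. The \emph{color} $\kappa(i)\in[n]$ of its $i$th step is the least $c$ such that $V_i\cap W_c\not\subseteq V_{i-1}$. The \emph{weight} of the flag is $\prod_{i\le j}t^{\kappa(i)-1}x_{\kappa(i)}$.
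\end{definition}

Every flag satisfies $DV_i\subseteq V_{i-1}$, by nilpotence. At the $i$th step, the dimension of the intersection with $W_c$ grows by one if $c\ge\kappa(i)$ and is unchanged otherwise. Hence
\begin{equation}\label{eq:content}
\dim(V_j\cap W_c)=\#\{i\le j:\kappa(i)\le c\}.
\end{equation}
So the weight of a flag depends only on its last module, and we denote it by $\wt(V_j)$. Every module ends some flag, and the modules of dimension $n$ all lie in the finite set $\ker D^n$. We can therefore define, for $\mu\vdash n$,
\[
S_\mu=\sum_{V\text{ of type }\mu}\wt(V).
\]

\begin{lemma}\label{lem:vector}
Fix a flag $V_0\subset\dots\subset V_{j-1}$, an index $0\le p<j$ with $DV_{j-1}\subseteq V_p$, and a color $c$. Consider the extensions $V_j$ of the flag with $DV_j\subseteq V_p$ and $\kappa(j)=c$. There are none if $\kappa(i)=c$ for some $p<i<j$. Otherwise their total weight is
\[
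t^{a}x_c\,\wt(V_{j-1}),\qquad\text{where } a=\#\{i: p<i<j,\ \kappa(i)<c\}.
\]
\end{lemma}

\begin{proof}
The extensions with $DV_j\subseteq V_p$ correspond to the lines in $L=(D^{-1}V_p)/V_{j-1}$, where $D^{-1}$ denotes the preimage. We have $\kappa(j)\le c$ exactly when the line lies in the image $L_c$ of $(D^{-1}V_p)\cap W_c$ in $L$. By~\eqref{eq:onto} and~\eqref{eq:content},
\[
\dim L_c=c+\dim(V_p\cap W_c)-\dim(V_{j-1}\cap W_c)=c-\#\{i:p<i<j,\ \kappa(i)\le c\}.
\]
If $\kappa(i)=c$ for some $p<i<j$, then the inclusion $L_{c-1}\subseteq L_c$ must be an equality, and no line has color $c$. Otherwise $L_{c-1}$ is a hyperplane in $L_c$, of dimension $c-1-a$. There are then $q^{c-1-a}$ lines of color $c$, and each multiplies the weight by $t^{c-1}x_c$.
\end{proof}

Let $N_{\mu\hes}$ be the number of complete flags of subspaces $(V_j)$ of $\FF_q^n$ with $J_\mu V_j\subseteq V_{\pre(j)}$ for all $j$.

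\begin{proposition}\label{prop:colorings}
We have $X_{\graph(\hes)}(\x;t)=\sum_{\mu\vdash n}N_{\mu\hes}\,S_\mu$.
\end{proposition}

\begin{proof}
Add up the weights of the flags $V_0\subset\dots\subset V_n$ in $W$ with $DV_j\subseteq V_{\pre(j)}$ for all $j$. A module of type $\mu$ ends exactly $N_{\mu\hes}$ of them, so the sum equals the right side.

Now choose $V_1,V_2,\dots$ in turn. Since $\pre$ is weakly increasing, Lemma~\ref{lem:vector} applies at step $j$ with $p=\pre(j)$. The indices $p<i<j$ are the smaller neighbors of $j$ in $\graph(\hes)$. So only proper colorings $\kappa$ occur, and the flags with coloring $\kappa$ have total weight $t^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}$.
\end{proof}

\subsection{Identification of $S_\mu$}
Let $g_\lambda=\prod_ig_{\lambda_i}$, where $g_r$ is the coefficient of $u^r$ in $\prod_c(1-tx_cu)/(1-x_cu)$. Explicitly,
\begin{equation}\label{eq:g}
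g_r=\sum_{c_1\le\dots\le c_r}(1-t)^{\#\{c_1,\dots,c_r\}}\,x_{c_1}\cdots x_{c_r}.
\end{equation}
Since $g_\lambda[\x/(1-t)]=h_\lambda$, the bases $g_\lambda$ and $m_\lambda$ are dual for $\langle\cdot,\cdot\rangle_t$. We use~\eqref{eq:HL} in the form
\begin{equation}\label{eq:triangular}
P_\mu\in e_{\mu'}+\spn\{e_{\lambda'}:\lambda\lhd\mu\},
\qquad
P_\mu\in\spn\{g_\lambda:\lambda\unrhd\mu\}.
\end{equation}
The first relation holds because $e_{\lambda'}$ is $m_\lambda$ plus lower terms~\cite[I~(2.3)]{Mac}. For the second, the coefficient of $g_\lambda$ in $P_\mu$ is $\langle P_\mu,m_\lambda\rangle_t$, and $m_\lambda$ is a combination of the $P_\nu$ with $\nu\unlhd\lambda$.

\begin{proposition}\label{prop:HL}
For every $\mu\vdash n$ we have $S_\mu=t^{\fn(\mu)}P_\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: the functions $e_{\mu'}$.} Take $\hes=k_{\mu'}$. A flag counted by $N_{\nu\hes}$ satisfies $V_{\mu_1'+\dots+\mu_r'}\subseteq\ker J_\nu^r$ for all $r$. This forces $\mu'\unlhd\nu'$, that is, $\nu\unlhd\mu$. When $\nu=\mu$ the inclusions are equalities, and the flags counted are all the refinements of the chain of kernels. Hence $N_{\mu\hes}=[\mu']_q!=q^{\fn(\mu)}[\mu']_t!$. Proposition~\ref{prop:colorings} and~\eqref{eq:cliques} now give
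\begin{equation}\label{eq:lower}
e_{\mu'}\in q^{\fn(\mu)}S_\mu+\spn\{S_\nu:\nu\lhd\mu\}.
\end{equation}
By triangularity, the $S_\mu$ are symmetric and form a basis in degree $n$.

\emph{Step 2: the functions $g_\lambda$.} Cut $[n]$ into consecutive blocks of sizes $\lambda_1,\lambda_2,\dots$. We add up the weights of the flags $V_0\subset\dots\subset V_n$ in $W$ such that
\begin{equation}\label{eq:cyclic}
DV_j\not\subseteq V_{j-2}\quad\text{whenever $j-1$ and $j$ lie in the same block.}
\end{equation}
If $j$ begins a block, Lemma~\ref{lem:vector} with $p=j-1$ shows that the color $c$ contributes the factor $x_c$. For any other $j$, we subtract the case $p=j-2$ of the lemma from the case $p=j-1$. The factor is then
\[
0\ \text{ if }c<\kappa(j-1),\qquad x_c\ \text{ if }c=\kappa(j-1),\qquad(1-t)x_c\ \text{ if }c>\kappa(j-1).
\]
By~\eqref{eq:g}, the total weight is $g_\lambda/(1-t)^{\ell(\lambda)}$.

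In a basis adapted to the flag, $D|_{V_n}$ is strictly upper triangular, and~\eqref{eq:cyclic} says that the superdiagonal entries inside each diagonal block are nonzero. So the $i$th diagonal block is similar to a single Jordan block of size $\lambda_i$. The nullity of a block triangular matrix is at most the sum of the nullities of its diagonal blocks. Thus, if $V_n$ has type $\nu$,
\[
\nu_1'+\dots+\nu_r'=\dim\ker(D^r|_{V_n})\le\sum_i\min(r,\lambda_i)=\lambda_1'+\dots+\lambda_r'
\]
for all $r$, and so $\nu\unrhd\lambda$. The number of flags satisfying~\eqref{eq:cyclic} that end at a given module depends only on its type. Therefore
\begin{equation}\label{eq:upper}
g_\lambda\in\spn\{S_\nu:\nu\unrhd\lambda\}.
\end{equation}

\emph{Step 3: comparison.} By~\eqref{eq:triangular} and~\eqref{eq:lower}, the difference $P_\mu-q^{\fn(\mu)}S_\mu$ is a combination of the $S_\nu$ with $\nu\lhd\mu$. By~\eqref{eq:triangular} and~\eqref{eq:upper}, it is a combination of the $S_\nu$ with $\nu\unrhd\mu$. Since the $S_\nu$ form a basis, it is zero.
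\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}
Replacing a proper coloring $\kappa$ by $n+1-\kappa$ reverses the variables and turns $\asc(\kappa)$ into $E_\hes-\asc(\kappa)$. By symmetry, $X_{\graph(\hes)}(\x;t)=q^{-E_\hes}X_{\graph(\hes)}(\x;q)$. Propositions~\ref{prop:colorings} and~\ref{prop:HL}, together with~\eqref{eq:dual}, give
\[
N_{\mu\hes}=q^{-E_\hes}\bigl\langle\Ht_\mu(\x;q),X_{\graph(\hes)}(\x;q)\bigr\rangle .
\]
There are $|\Z_\mu|\,\F_{\mu\hes}(q)$ elements $g\in\GL_n(\FF_q)$ with $g^{-1}J_\mu g\in\uu_\hes$. By~\eqref{eq:ideal}, these are the $g$ for which $(g\FF_q^j)_j$ is counted by $N_{\mu\hes}$. Each complete flag comes from $(q-1)^nq^{\binom n2}$ elements $g$. Since $|\uu_\hes|=q^{\binom n2-E_\hes}=q^{n^2-|\hes|}$, we obtain
\[
\frac{\F_{\mu\hes}(q)}{|\uu_\hes|}=\frac{(q-1)^n}{|\Z_\mu|}\bigl\langle\Ht_\mu(\x;q),X_{\graph(\hes)}(\x;q)\bigr\rangle ,
\]
which is the scalar product formula. Its right side is linear in $X_{\graph(\hes)}$, and by~\eqref{eq:cliques},
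\[
X_{\graph(\hes)}(\x;q)=\sum_{\lambda\vdash n}\frac{c_{\lambda\hes}(q)}{[\lambda]_q!}\,X_{\graph(k_\lambda)}(\x;q).
\]
This gives the formula in terms of the $\F_{\mu\lambda}(q)$. The remaining assertion, $\F_{\mu\hes}(q)\in\ZZ[q]$, is proved along with Theorem~\ref{thm:tableaux} below. \qed

\section{The division algorithm and the proof of Theorem~\ref{thm:tableaux}}\label{sec:columns}

In this section we count the matrices of $\uu_\hes$ by choosing their columns from left to right.

\subsection{Adding one column}
For $X\in\uu_\hes$, let $X_j$ be its restriction to $\FF_q^j$, which depends only on the first $j$ columns. Let $\rho(j)\ge1$ be the least $r$ such that $\ker X_j^r\not\subseteq\FF_q^{j-1}$. Since $\ker X_{j-1}^r=\ker X_j^r\cap\FF_q^{j-1}$, we have
\begin{equation}\label{eq:rows}
\dim\ker X_j^r=\#\{i\le j:\rho(i)\le r\}.
\end{equation}
Place $j=1,\dots,n$ in turn at the end of row $\rho(j)$. By~\eqref{eq:rows}, the shape after $j$ steps is the conjugate of the Jordan type of $X_j$. So if $X$ has Jordan type $\mu$, we obtain a standard tableau $T(X)$ of shape $\mu'$.

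\begin{lemma}\label{lem:column}
Fix the first $j-1$ columns of $X\in\uu_\hes$, and let $r\ge1$. The choices $v\in\FF_q^{\pre(j)}$ of the $j$th column for which $\rho(j)\le r$ form a subspace of dimension
\[
d_j(r)=\#\{i\le\pre(j):\rho(i)<r\}+\#\{i<j:\rho(i)>r\}.
\]
\end{lemma}

\begin{proof}
Put $A=X_{j-1}$ and $U=\FF_q^{\pre(j)}$, and let $\varepsilon_j$ be the $j$th standard basis vector. For $u\in\FF_q^{j-1}$ we have $X^r(\varepsilon_j-u)=A^{r-1}v-A^ru$. So $\rho(j)\le r$ exactly when $A^{r-1}v\in\im A^r$. Since $\pre$ is weakly increasing, we have $\im A\subseteq U$, and hence $\im A^r\subseteq A^{r-1}U$. The preimage of $\im A^r$ under $A^{r-1}|_U$ therefore has dimension $\dim\ker X_{\pre(j)}^{r-1}+\rk A^r$. By~\eqref{eq:rows} this is $d_j(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tableaux}}
Fix a standard tableau $T$ of shape $\mu'$, and let $\rho(j)$ now denote the row of $j$ in $T$. We count the $X\in\uu_\hes$ with $T(X)=T$. Suppose that the first $j-1$ columns have been chosen in accordance with $T$, and that $j$ lies in row $r$ and column $k$ of $T$.

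By Lemma~\ref{lem:column}, the $j$th column of $X$ can be chosen in $q^{d_j(1)}$ ways if $r=1$. If $r\ge2$, the number of ways is
\[
q^{d_j(r)}-q^{d_j(r-1)}=q^{d_j(r)}(1-t^{m}),
\qquad\text{where } m=\#\{i\le\pre(j):\rho(i)=r-1\}-(k-1).
\]
The entries $i\le\pre(j)$ of row $r-1$ form an initial segment of that row. So $m>0$ exactly when the entry $i$ directly above $j$ satisfies $i\prec_\hes j$, and in that case $m=a_T(j)+1$. Consequently no $X$ has $T(X)=T$ unless $T\in\syt^\hes_{\mu'}$. For such $T$, since $n-\ell(\mu)$ entries lie below the first row,
\[
\#\{X\in\uu_\hes:T(X)=T\}=q^{\sum_jd_j(\rho(j))}\,(1-t)^{n-\ell(\mu)}\prod_{j\text{ not in row }1}[a_T(j)+1]_t .
\]
The exponent $\sum_jd_j(\rho(j))$ counts the pairs $i<j$ lying in different rows of $T$, except those with $i>\pre(j)$ and $\rho(i)<\rho(j)$. There are $\binom n2-\fn(\mu)$ pairs in different rows, and $\gamma(T)$ exceptions. Summing over $T$ proves Theorem~\ref{thm:tableaux}.

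Finally, the count for each $T$ is a product of factors $q^d$ and $q^d-q^{d'}$, with nonnegative exponents that do not depend on $q$. Hence $\F_{\mu\hes}(q)\in\ZZ[q]$, which completes the proof of Theorem~\ref{thm:scalar} as well. \qed

\begin{example}
Let $\hes=(1,3,5,6,7,7,7)$ and $\mu=(4,2,1)$, so that $\pre=(0,1,1,2,2,3,4)$. The only tableau in $\syt^\hes_{\mu'}$ has rows $(1,3,5)$, $(2,6)$, $(4)$ and $(7)$. The numbers of choices for the seven columns are
\[
1,\quad q-1,\quad q,\quad q^2-q,\quad q^2,\quad q^3-q^2,\quad q^4-q^3 .
\]
Their product is $q^9(q-1)^4$, in agreement with~\cite[Table~1]{BMRS}.
\end{example}

\end{document}
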